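# High-dimensional M-estimation with missing and noisy covariates: Minimax rates for general losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse least squares survives missing or noisy covariates because a quadratic loss can be corrected through two moments. We determine what happens for other losses when the covariate distribution is unknown. The starting point is a dimension-free inequality: for sub-Gaussian covariates, deleting each entry with probability $\rho$ inflates the worst-case second moment of an unbiased surrogate no more than Gaussian noise of variance $\rho/(1-\rho)$ does. For smooth convex losses, with no model for the response, we show that the minimax error is governed by a one-dimensional approximation problem evaluated at $\delta=\sqrt{k\log(ep/k)/n}$. The upper bound is attained by a single pass of projected gradient descent. For correctly specified generalized linear models, we find the exact corruption level at which the rate $\delta$ is lost. In particular, the logistic model can be estimated at rate $\delta$ at every missing fraction, whereas the best logistic approximation to an arbitrary binary response cannot be estimated at any polynomial rate.

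## 1 Introduction

In many regression problems the covariates are recorded with error or only in part. In high dimensions, the usual remedies are hard to justify. If each entry is missing with probability $\rho$, then even the $k$ relevant covariates are jointly observed with probability only $(1-\rho)^k$. Imputation and likelihood methods, for their part, require a model for the joint law of all $p$ covariates.

Loh and Wainwright [9] showed that sparse linear regression avoids both difficulties. They replaced the Gram matrix by an unbiased surrogate and proved that projected gradient descent on the resulting nonconvex program reaches squared error of order $k\log p/n$. Among their closing questions were the treatment of other losses and the effect of model mismatch. The obstacle is that a nonquadratic loss involves moments of all orders, and a product of $j$ coordinates is observed with probability $(1-\rho)^j$.

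This paper addresses both questions through three results.

* Theorem 1 gives an unbiased surrogate for any complex exponential of the covariates. Its second moment is bounded as though the missing entries were Gaussian noise of an explicit variance, with no dependence on the dimension.
* Theorem 2 gives upper and lower bounds on the minimax risk for every regular convex loss, under arbitrary mismatch. The bounds agree up to constants and an arbitrarily small change in the radius of the parameter set.
* Theorem 3 treats correctly specified models, where the loss may be replaced by a nonconvex one with the same minimizer. For each link, it locates the threshold for the complete-data rate.

The linear model has been studied in detail [3, 16, 17, 23]. Beyond it, the guarantees known to us for missing covariates with an unknown law rely on a product structure in the likelihood. Goel, Kane and Klivans [6] learn Ising models using a coordinatewise unbiased estimate of an exponential loss, and our surrogate modifies theirs. Closest to this paper is the work of Ray Choudhury, Verchand, Samworth and Pananjady [15]. They obtain parametric rates for the correctly specified logistic model with covariates in the Euclidean unit ball. They also characterize the dependence on the observation probabilities, which we do not track in our constants.

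For additive Gaussian noise, conditional and corrected scores go back to [11, 19, 20], and Jiang et al. [8] treat high-dimensional Poisson regression. The role of entire functions appears in Stefanski [19], and the use of a weight to make a criterion correctable is due to Butucea and Taupin [2]. The variance $\rho/(1-\rho)$ is familiar from the Gaussian approximation to dropout [18]. Our lower bounds use the duality between estimation and approximation [4], which has been applied to erased data in population recovery [10, 12], and the projection argument of semiparametric theory [22].

Section 2 describes the model and the algorithm. Section 3 states the main results and their consequences, Section 4 contains the proofs, and Section 5 lists what remains open.

**Notation.** Throughout, $1\le k\le p$ and
$$\delta^2:=\frac{k\log(ep/k)}{n}\le1 .$$
We fix $b>0$ and write $\mathbb B$ for the Euclidean ball of radius $b$ in $\mathbb R^p$. An entire function is called *real* if it is real on $\mathbb R$. Positive constants $c,C$ may depend on all fixed parameters of the problem, but never on $(n,p,k)$.

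## 2 Background and problem setup

### 2.1 Observation model

Let $(x_i,y_i)$, $i\le n$, be i.i.d. copies of $(x,y)$, with $x\in\mathbb R^p$. For each copy we observe $y$ and the vector $z$ given by
$$z_j=x_j+w_j\ \text{ if } m_j=1,\qquad z_j=\star\ \text{ if } m_j=0 .$$
The variables $w_j\sim N(0,\sigma_w^2)$ and $m_j\sim\mathrm{Bernoulli}(1-\rho)$ are independent of each other and of $(x,y)$. The parameters $\rho\in[0,1)$ and $\sigma_w\ge0$ are known and not both zero. Our upper bounds also cover known rates $\rho_j\le\rho$ and a known noise covariance $\Sigma_w\preceq\sigma_w^2I$, since one can delete further entries and add further noise.

The law of $x$ is unknown. We scale $x$ so that, for a fixed $K>1$,
$$\mathbb E\,e^{\langle v,x\rangle}\le K e^{\|v\|_2^2/2}\qquad\text{for all }v\in\mathbb R^p. \tag{2.1}$$
This permits dependent coordinates and an intercept. Integrating (2.1) against a Gaussian gives
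$$\mathbb E\,e^{t\langle v,x\rangle^2}\le K(1-2t)^{-1/2}\qquad\text{for }\|v\|_2\le1,\ 0\le t<1/2. \tag{2.2}$$
The two sources of corruption will enter through the *effective noise variance*
$$\nu^2:=\frac{\sigma_w^2+\rho}{1-\rho}.$$

### 2.2 Losses and links

**Definition 1 (Regular loss).** A measurable loss $\ell(t,y)$ is *regular* if it is convex and differentiable in $t$, and $\psi=\partial_t\ell$ has the following properties.

1. For some $L$ and all $y$, the function $\psi(\cdot,y)$ is $L$-Lipschitz and $|\psi(0,y)|\le L$.
2. There are responses $y_\pm$ such that $\psi(0,y_-)<0<\psi(0,y_+)$ and $\ell(\cdot,y_+)$ is strongly convex near $0$.

The logistic, Huber and squared hinge losses are regular. Put $\mathcal L(\beta)=\mathbb E[\ell(\langle\beta,x\rangle,y)-\ell(0,y)]$ and fix $\lambda\in(0,1)$. The class $\mathcal P(\ell)$ consists of all laws satisfying (2.1) for which some $k$-sparse $\beta^*\in\mathbb B$ has
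$$\nabla\mathcal L(\beta^*)=0,\qquad\langle\nabla\mathcal L(\beta),\beta-\beta^*\rangle\ge\lambda\|\beta-\beta^*\|_2^2\quad\text{for all }\beta\in\mathbb B .$$
No model is imposed on $y$ given $x$.

**Definition 2 (Link).** A *link* is a $C^1$ function $f$ with $0<f'(t)\le Le^{L|t|}$ for some $L$. The class $\mathcal Q(f)$ consists of all laws satisfying (2.1) such that, for a $k$-sparse $\beta^*\in\mathbb B$ and a fixed $M$,
$$\mathbb E[y\mid x]=f(\langle\beta^*,x\rangle),\qquad \mathbb E[y^2\mid x]\le M\cosh(M\langle\beta^*,x\rangle),\qquad \mathbb E\,xx^T\succeq\lambda I .$$

For either class, $\mathfrak M(\cdot)=\inf_{\widehat\beta}\sup\mathbb E\|\widehat\beta-\beta^*\|_2^2$ denotes the minimax risk based on $(z_i,y_i)_{i\le n}$.

### 2.3 Unbiased surrogates

For $s\in\mathbb C^p$, set $I_j=\exp\{(1+\sigma_w^2)s_j\operatorname{Re}(s_j)/2\}$ and
$$\widehat E(s):=e^{-\sigma_w^2s^Ts/2}\prod_{j=1}^p\Big\{I_j+\frac{m_j}{1-\rho}\big(e^{s_jz_j}-I_j\big)\Big\}.$$
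Define $\widehat E_l(s)$ in the same way, with the $l$th factor replaced by $\frac{m_l}{1-\rho}(z_l-\sigma_w^2s_l)e^{s_lz_l}$. These are surrogates for $e^{s^Tx}$ and $x_le^{s^Tx}$. Any choice of the $I_j$ makes them unbiased. The choice above is the one for which we can prove the sharp variance bound.

We represent other functions as mixtures of exponentials. For $\zeta\in\mathbb C$, let
$$\varphi(\zeta):=\frac{(\operatorname{Re}\zeta)^2}{2(2+\nu^2)}+\frac{(\operatorname{Im}\zeta)^2}{2\nu^2}=\kappa_\nu|\zeta|^2-c_\nu\operatorname{Re}(\zeta^2), \tag{2.3}$$
where
$$\kappa_\nu:=\frac14\Big(\frac1{\nu^2}+\frac1{2+\nu^2}\Big),\qquad c_\nu:=\frac14\Big(\frac1{\nu^2}-\frac1{2+\nu^2}\Big).$$
For a radius $r>0$, we use the norms
$$\|g\|_{\mathbb R,r}:=\sup_{t\in\mathbb R}|g(t)|e^{-t^2/(2r^2)},\qquad\|g\|_{\mathbb C,r}:=\sup_{\zeta\in\mathbb C}|g(\zeta)|e^{-\varphi(\zeta/r)} .$$
The first controls bias and the second controls variance.

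Let $g(\zeta,y)$ be jointly measurable and real entire in $\zeta$, and put
$$S(\zeta):=\frac1{b^2}\Big(\frac{\operatorname{Re}\zeta}{2+\nu^2}-i\,\frac{\operatorname{Im}\zeta}{\nu^2}\Big).$$
For each observation, draw an independent $\zeta$ with planar density $\pi^{-1}(1+|\zeta|^2)^{-2}$ and form
$$\widehat\Gamma_l(\beta):=\frac{2\kappa_\nu}{b^2}(1+|\zeta|^2)^2\operatorname{Re}\Big\{g(\zeta,y)\,e^{-\zeta S(\zeta)}\,\widehat E_l\big(S(\zeta)\beta\big)\Big\},\qquad l\le p. \tag{2.4}$$
We will show that $\widehat\Gamma(\beta)$ is unbiased for $g(\langle\beta,x\rangle,y)\,x$.

### 2.4 Gradient descent algorithm

We combine hard thresholding at an enlarged sparsity level [7] with robust gradient estimates [13]. Let $H_{k'}$ keep the $k'$ entries of largest magnitude, and let $\Pi$ be the projection onto $\mathbb B$.

**Algorithm 1.** The inputs are $g$, a stepsize $\eta$, a level $k'$ and a number $\gamma\in(0,1)$. Set $\beta^0=0$ and $J=4\lceil\log(ep/k)\rceil+1$. In round $r=0,1,\dots$, proceed as follows.

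1. Take $J$ groups of $\lceil\gamma^{-r}\rceil$ unused observations. If too few remain, return $\widehat\beta=\beta^r$.
2. Average $\widehat\Gamma(\beta^r)$ within each group, and let $\widehat G^r$ be the coordinatewise median of the $J$ averages.
3. Set $\beta^{r+1}=\Pi H_{k'}(\beta^r-\eta\widehat G^r)$.

All $p$ coordinates of (2.4) can be computed from prefix and suffix products. The algorithm therefore uses $O(np)$ operations and at most $n$ evaluations of $g$. In every application below, $g$ is chosen without looking at the data.

## 3 Main results and consequences

### 3.1 General results

**Theorem 1 (Missing entries versus Gaussian noise).** *Assume (2.1). For every $s\in\mathbb C^p$, we have $\mathbb E[\widehat E(s)\mid x,y]=e^{s^Tx}$ and*
$$\mathbb E|\widehat E(s)|^2\le K\exp\big(2\|\operatorname{Re}s\|_2^2+\nu^2\|s\|_2^2\big). \tag{3.1}$$
*Moreover, $\mathbb E[\widehat E_l(s)\mid x,y]=x_le^{s^Tx}$. For $\|a\|_2\le R$,*
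$$\mathbb E\big[e^{\langle a,x\rangle}|\widehat E_l(s)|^2\big]\le C\exp\big(2\|\operatorname{Re}s\|_2^2+\nu^2\|s\|_2^2+C\|s\|_2\big), \tag{3.2}$$
*where $C$ depends only on $(K,R,\rho,\sigma_w)$.*

*Remarks.* Without the factor $K$, the right side of (3.1) is exactly the second moment for a standard Gaussian $x$, observed in noise of variance $\nu^2$ with nothing missing. No incoherence is required of $s$, so the bound is not a central limit approximation. Lemma 2 below supplies a converse.

For a regular loss, define the modulus
$$\omega_r(\delta):=\sup_y\ \inf_{g\text{ real entire}}\Big\{\|\psi(\cdot,y)-g\|_{\mathbb R,r}+\delta\,\|g-g(0)\|_{\mathbb C,r}\Big\}. \tag{3.3}$$

**Theorem 2 (Minimax risk for general losses).** *Let $\ell$ be regular, and let $0<b_1<b<b_2$.*

*(a) With suitable inputs, Algorithm 1 satisfies $\mathbb E\|\widehat\beta-\beta^*\|_2^2\le C\,\omega_{b_2}(\delta)^2$ uniformly over $\mathcal P(\ell)$.*

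*(b) There are constants $\lambda_0,C_0>0$ such that, whenever $\lambda\le\lambda_0$ and $k\ge\max(2,C_0\log n)$,*
$$\mathfrak M(\mathcal P(\ell))\ge c\,\omega_{b_1}(\delta)^2 .$$

*Remarks.* Apart from constants, the triple $(n,p,k)$ enters only through $\delta$, and the pair $(\rho,\sigma_w)$ only through $\nu$. The lower bound applies to all estimators, regardless of their cost. The condition $k\ge C_0\log n$ describes the regime in which, for $\rho>0$, complete observations of the support do not occur.

When the model is correct, there is more freedom. For any weight $A$, the function $A(t)(f(t)-y)$ gives a valid estimating equation, and what matters is whether $A$ and $Af$ can both be corrected. Define
$$\kappa(f):=\inf\Big\{\kappa>0:\ Af=B\text{ on }\mathbb R\text{ for some entire }A\not\equiv0,\ B\text{ with }|A(\zeta)|+|B(\zeta)|=O\big(e^{\kappa|\zeta|^2}\big)\Big\},$$
with $\inf\emptyset=\infty$.

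**Theorem 3 (Threshold for correctly specified models).** *Let $f$ be a link.*

*(a) If $b^2\kappa(f)<\kappa_\nu$, then Algorithm 1, with suitable inputs, satisfies $\mathbb E\|\widehat\beta-\beta^*\|_2^2\le C\delta^2$ uniformly over $\mathcal Q(f)$.*

*(b) Let $M$ be sufficiently large, depending on $f$, and consider any sequence with $k\to\infty$ and $\delta\to0$. Then $\liminf\mathfrak M(\mathcal Q(f))/\delta^2>0$. If $b^2\kappa(f)>\kappa_\nu$, then*
$$\mathfrak M(\mathcal Q(f))/\delta^2\to\infty .$$
*If $0<f<1$ and $b^2\kappa(f)>1/(2\nu^2)$, the ratio diverges even for the subclass with $y\in\{0,1\}$.*

### 3.2 Some consequences

Write $N=\delta^{-2}=n/(k\log(ep/k))$ for the rescaled sample size.

**Corollary 1 (Model mismatch).** *Assume the conditions of Theorem 2(b), and let $N$ be sufficiently large.*

*(a) Every regular loss has $\mathfrak M(\mathcal P(\ell))\le C/\log N$. This order is exact if some $\psi(\cdot,y)$ has unequal one-sided derivatives at a point, as it does for the Huber and squared hinge losses.*

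*(b) For the logistic loss,*
$$e^{-C\sqrt{\log N}}\le\mathfrak M(\mathcal P(\ell))\le e^{-c\sqrt{\log N}} .$$

*(c) If every $\psi(\cdot,y)$ is entire and $\sup_y\|\psi(\cdot,y)\|_{\mathbb C,b_2}<\infty$, then the minimax risk is of order $\delta^2$. Conversely, suppose it is $O(\delta^2)$ along a sequence with $\delta\to0$. Then every $\psi(\cdot,y)$ is entire and $\sup_y\|\psi(\cdot,y)\|_{\mathbb C,b_1}<\infty$.*

Thus $n\gg k\log(ep/k)$ suffices for consistency under every regular loss, just as with complete data. The speed of convergence, however, is that of Gaussian deconvolution [5], even when there is no additive noise.

**Corollary 2 (Generalized linear models with missing data).** *Let $\sigma_w=0$. In the sense of Theorem 3, the following hold.*

*(a) For the identity, exponential and logistic links, the risk $k\log(ep/k)/n$ is attained at every $\rho<1$ and every $b$.*

*(b) If $0<\kappa(f)<\infty$, this risk is attained over $\mathcal Q(f)$ for $\rho<\rho_c$ and not for $\rho>\rho_c$, where $\rho_c\in(0,1)$ solves*
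$$\frac{1-\rho_c}{2\rho_c(2-\rho_c)}=b^2\kappa(f).$$
*The probit link is of this type.*

*(c) For the complementary log-log, Cauchy and softplus links, this risk is not attained at any $\rho>0$. For the first two, this remains true with binary responses.*

Corollaries 1(b) and 2(a) concern the same target, the minimizer of the logistic risk. With missing covariates, correct specification makes the difference between the complete-data rate and a rate slower than every power of $N$.

## 4 Proofs

### 4.1 Proof of Theorem 1

Condition (2.1) controls only positive mixtures of real exponentials. The following lemma dominates each factor of the second moment by such a mixture, with no loss in the exponent.

**Lemma 1.** *Let $s\in\mathbb C$, $\xi=\operatorname{Re}s$, $v>0$ and $\vartheta\ge0$. There is a positive measure $\mu$, supported in $[-C_\vartheta|s|,C_\vartheta|s|]$, such that*
$$e^{2\xi t}+\vartheta\,|e^{st}-e^{sv\xi/2}|^2\le\int e^{ut}\mu(du)\quad\text{for all }t\in\mathbb R,\qquad\int e^{vu^2/2}\mu(du)=e^{v(2\xi^2+\vartheta|s|^2)} .$$

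*Proof.* Put $D=\vartheta|s|^2$. If $D=0$, take the point mass at $2\xi$. Otherwise, write $t=t_0+r$ with $t_0=v\xi/2$, and let $Q(r)=\int_0^re^{\xi u}du$. Since $|e^{sr}-1|\le|s||Q(r)|$, the left side of the claimed inequality is at most $e^{2\xi t_0}F(r)$, where
$$F(r):=e^{2\xi r}+DQ(r)^2 .$$
We have $F(0)=1$ and $F'(0)=2\xi$. Using $Q''=\xi Q'$, we find
$$F''-\xi F'=2(\xi^2+D)e^{2\xi r}\le2(\xi^2+D)F .$$

Let $u_-<u_+$ be the roots of $u^2-\xi u-2(\xi^2+D)$. Their moduli are at most $C_\vartheta|s|$. The polynomial equals $-2D<0$ at $u=2\xi$, so $2\xi=c_+u_++c_-u_-$ for some $c_\pm>0$ with $c_++c_-=1$.

Set $G(r)=c_+e^{u_+r}+c_-e^{u_-r}$. Then $Y=G-F$ satisfies $Y(0)=Y'(0)=0$ and $h:=Y''-\xi Y'-2(\xi^2+D)Y\ge0$. Hence
$$Y(r)=\int_0^r\frac{e^{u_+(r-r')}-e^{u_-(r-r')}}{u_+-u_-}\,h(r')\,dr'\ge0$$
for both signs of $r$, because the kernel has the sign of $r-r'$.

Give $\mu$ mass $c_\pm e^{(2\xi-u_\pm)t_0}$ at $u_\pm$. Then $\int e^{ut}d\mu=e^{2\xi t_0}G(r)$, which proves the inequality. Finally,
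$$\int e^{vu^2/2}d\mu=\sum_\pm c_\pm\exp\Big\{v\xi^2+\frac v2(u_\pm^2-\xi u_\pm)\Big\}=e^{v(2\xi^2+D)}.\qquad\square$$

We now prove the theorem. Let $\widetilde x=x+w$, $v=1+\sigma_w^2$ and $\vartheta=\rho/(1-\rho)$. Given $\widetilde x$, the factors of $\widehat E(s)$ are independent. The $j$th factor has mean $e^{s_j\widetilde x_j}$ and second moment
$$|e^{s_j\widetilde x_j}|^2+\vartheta|e^{s_j\widetilde x_j}-I_j|^2 .$$
Both unbiasedness claims follow from the identities $\mathbb Ee^{s^Tw}=e^{\sigma_w^2s^Ts/2}$ and $\mathbb E[(w_l-\sigma_w^2s_l)e^{s^Tw}]=0$.

Let $\mu_j$ be the measure from Lemma 1 for $s_j$, and put $\mu=\bigotimes_j\mu_j$. By (2.1), the product of the $p$ factors has second moment at most
$$\int\mathbb Ee^{\langle u,\widetilde x\rangle}\mu(du)\le K\int e^{v\|u\|_2^2/2}\mu(du)=K\exp\big\{v(2\|\operatorname{Re}s\|_2^2+\vartheta\|s\|_2^2)\big\}.$$
The squared modulus of the prefactor is $\exp\{\sigma_w^2(\|s\|_2^2-2\|\operatorname{Re}s\|_2^2)\}$. Since $\sigma_w^2+v\vartheta=\nu^2$, we obtain (3.1).

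For (3.2), the modified factor has conditional second moment at most $C(1+|s_l|^2)\cosh(\widetilde x_l)e^{2\operatorname{Re}(s_l)\widetilde x_l}$. Replace $\mu_l$ by the point mass at $2\operatorname{Re}s_l$, which does not increase $\int e^{v\|u\|_2^2/2}d\mu$. On the support of $\mu$ we have $\|u\|_2\le C\|s\|_2$. Therefore
$$\mathbb E\exp\big(\langle a,x\rangle\pm\widetilde x_l+\langle u,\widetilde x\rangle\big)\le C\exp\big(v\|u\|_2^2/2+C\|s\|_2\big),$$
and the same calculation applies. $\square$

### 4.2 Analysis of the algorithm

Both upper bounds follow from the next result.

**Proposition 1.** *Assume (2.1), let $b_2>b$, and let $\beta^*\in\mathbb B$ be $k$-sparse. Suppose a vector field $G$ satisfies, for all $\beta\in\mathbb B$,*
$$\langle G(\beta),\beta-\beta^*\rangle\ge\alpha_1\|\beta-\beta^*\|_2^2,\qquad\|G(\beta)\|_2\le\alpha_2\|\beta-\beta^*\|_2, \tag{4.1}$$
*and $\|G(\beta)-\mathbb E[g(\langle\beta,x\rangle,y)x]\|_2\le\varepsilon$. Suppose also that $\mathbb E[\|g(\cdot,y)\|_{\mathbb C,b_2}^2\mid x]\le\Lambda^2\cosh\langle a,x\rangle$ for some $\|a\|_2\le R$. Then, for $(\eta,k'/k,\gamma)$ depending only on $(\alpha_1,\alpha_2)$,*
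$$\mathbb E\|\widehat\beta-\beta^*\|_2^2\le C\{\varepsilon^2+(1+\Lambda^2)\delta^2\},$$
*where $C$ does not depend on $g$, $\varepsilon$ or $\Lambda$.*

*Proof. Mean and variance of the surrogate.* Direct calculation gives $\partial_{\bar\zeta}S=2\kappa_\nu/b^2$ and $\operatorname{Re}\{\zeta S(\zeta)\}=2\varphi(\zeta/b)$. For fixed $t$, the function $\zeta\mapsto g(\zeta,y)e^{S(\zeta)(t-\zeta)}$ has Gaussian decay. The Cauchy–Pompeiu formula therefore yields the weighted Cauchy formula (cf. [1])
$$g(t,y)=\frac{2\kappa_\nu}{\pi b^2}\int_{\mathbb C}g(\zeta,y)\,e^{S(\zeta)(t-\zeta)}\,d^2\zeta. \tag{4.2}$$
For $s=S(\zeta)\beta$ with $\beta\in\mathbb B$, we have $2\|\operatorname{Re}s\|_2^2+\nu^2\|s\|_2^2\le2\varphi(\zeta/b)$. The response is independent of $z$ given $x$, so (3.2) gives
$$\mathbb E\,\widehat\Gamma_l(\beta)^2\le C\Lambda^2\int_{\mathbb C}(1+|\zeta|^2)^2e^{2\varphi(\zeta/b_2)-2\varphi(\zeta/b)+C|\zeta|}\,d^2\zeta\le C'\Lambda^2 .$$
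By Fubini's theorem, Theorem 1 and (4.2), $\mathbb E\widehat\Gamma(\beta)=\mathbb E[g(\langle\beta,x\rangle,y)x]$.

*Medians.* Condition on $\beta^r$, and let $e$ be the difference between $\widehat G^r$ and this mean at $\beta^r$. Each group average has coordinatewise variance at most $\sigma_r^2:=C'\Lambda^2\gamma^r$. If $|e_l|>u\sigma_r$, then at least half of the groups deviate by that amount. Chebyshev's inequality and a union bound give $\mathbb P(|e_l|>u\sigma_r)\le(2/u)^J$. With $q=\lceil\log(ep/k)\rceil$, it follows that $\mathbb E|e_l|^{2q}\le2(2\sigma_r)^{2q}$. By the inequalities of Hölder and Jensen,
$$\mathbb E\max_{|U|\le k'+k}\|e_U\|_2^2\le(k'+k)^{1-1/q}(2p)^{1/q}\,4\sigma_r^2\le Ck'\Lambda^2\gamma^r. \tag{4.3}$$

*Contraction.* Let $U_1$ be the set of coordinates kept by $H_{k'}(v)$, and let $U_0=\operatorname{supp}\beta^*$. Then
$$H_{k'}(v)-\beta^*=(v-\beta^*)_{U_0\cup U_1}-v_{U_0\setminus U_1}.$$
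If $U_0\setminus U_1$ is nonempty, each of its entries is dominated in magnitude by each of the at least $k'-k$ entries in $U_1\setminus U_0$. On the latter set, $v=v-\beta^*$. Hence
$$\|H_{k'}(v)-\beta^*\|_2\le\Big(1+\sqrt{k/(k'-k)}\Big)\|(v-\beta^*)_{U_0\cup U_1}\|_2 .$$

We may assume $\alpha_2>\alpha_1$. With $\eta=\alpha_1/\alpha_2^2$, condition (4.1) gives
$$\|\beta-\eta G(\beta)-\beta^*\|_2\le(1-\alpha_1^2/\alpha_2^2)^{1/2}\|\beta-\beta^*\|_2 .$$
Choose the integer $k'/k$ so large that the product $\gamma$ of the last two prefactors is less than $1$. Put $d_r=(\mathbb E\|\beta^r-\beta^*\|_2^2)^{1/2}$. Since $\Pi$ is nonexpansive, (4.3) implies
$$d_{r+1}\le\gamma d_r+C\varepsilon+C\Lambda\sqrt k\,\gamma^{r/2}.$$
Consequently $d_r\le b\gamma^r+C\varepsilon+C\Lambda\sqrt k\,\gamma^{r/2}$. At the final round, $n<J\sum_{j\le r}\lceil\gamma^{-j}\rceil$, so $\gamma^r\le CJ/n$. The claim follows. $\square$

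### 4.3 Tools for the lower bounds

Fix $b_1<b_0<b$. Let $d=\lfloor k/2\rfloor$ and $\mathbf e=d^{-1/2}(1,\dots,1)\in\mathbb R^d$. Given a triple $(T,V,y)$ with $T\in\mathbb R$ and $V\in\mathbb R^{p-d}$, define
$$x=\Big(\frac T{b_0}\mathbf e+(I-\mathbf e\mathbf e^T)W,\ V\Big), \tag{4.4}$$
where $W\sim N(0,I_d)$ is independent of the triple. For $\beta=(b_0\mathbf e,\theta)$, we have $\langle\beta,x\rangle=T+\langle\theta,V\rangle$. Let $U=T+b_1\nu Z$, where $Z$ is an independent standard normal variable.

**Lemma 2.** *For every square-integrable $F=F(T,V,y)$,*
$$\|\mathbb E[F\mid z,y]\|_{L^2}^2\le\|\mathbb E[F\mid U,V,y]\|_{L^2}^2+e^{-cd}\|F\|_{L^2}^2 .$$

*Proof.* Revealing $V$ can only increase the left side. Condition on the set $O$ of observed coordinates in the first block, and put $q=|O|/d$. If $q=0$, the block carries no information. Otherwise, given $(T,V,y)$,
$$z_O\sim N\big((T/b_0)\mathbf e_O,\ (1+\sigma_w^2)I-\mathbf e_O\mathbf e_O^T\big).$$
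The part of $z_O$ orthogonal to $\mathbf e_O$ is independent of the triple and of the remaining part. That remaining part is equivalent to
$$b_0\langle\mathbf e_O,z_O\rangle/q\sim N\big(T,\ b_0^2\{(1+\sigma_w^2)/q-1\}\big).$$
At $q=1-\rho$, this variance is $b_0^2\nu^2>b_1^2\nu^2$. By Hoeffding's inequality, it is at least $b_1^2\nu^2$ outside an event of probability $e^{-cd}$ that is independent of the triple. Off that event, the statistic is distributed as $U$ plus independent noise. Jensen's inequality completes the proof. $\square$

If $1+F$ is the likelihood ratio of another law of $(T,V,y)$, then the left side of Lemma 2 is the $\chi^2$-divergence between the two laws of one observation.

**Lemma 3.** *Let $\iota\in\{0,1\}$, and let $\chi$ have norm at most $1$ in $L^2(N(0,b_1^2(\nu^2+\iota)))$. Then $\bar\chi(t)=\mathbb E\chi(t+b_1\nu Z)$ extends to an entire function, and*
$$|\bar\chi(\zeta)|\le C\exp\Big\{\frac{(\operatorname{Re}\zeta)^2}{2b_1^2(\nu^2+2\iota)}+\frac{(\operatorname{Im}\zeta)^2}{2b_1^2\nu^2}\Big\}.$$
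*In particular, $\|\bar\chi\|_{\mathbb C,b_1}\le C$ when $\iota=1$.*

*Proof.* By scaling, take $b_1=1$. For $\zeta=t+it'$, the Cauchy–Schwarz inequality gives
$$|\bar\chi(\zeta)|^2\le Ce^{t'^2/\nu^2}\int\exp\Big\{-\frac{(u-t)^2}{\nu^2}+\frac{u^2}{2(\nu^2+\iota)}\Big\}du=C'\exp\Big\{\frac{t'^2}{\nu^2}+\frac{t^2}{\nu^2+2\iota}\Big\}.$$
The defining integral converges locally uniformly, so $\bar\chi$ is entire. $\square$

Finally, the Varshamov–Gilbert bound and its sparse version [14, 21] give a set $\Theta$ of $(k-d)$-sparse unit vectors in $\mathbb R^{p-d}$ with pairwise distances at least a universal constant, $|\Theta|\ge2$ and $\log|\Theta|\ge ck\log(ep/k)$. Since the Kullback–Leibler divergence is at most the $\chi^2$-divergence, Theorem 2.5 of [21] yields the following statement.

**(F)** *There are universal constants $c_0,c_1>0$ with the following property. Suppose a class contains a null law with $\beta^*=(b_0\mathbf e,0)$. Suppose that, for each $\theta\in\Theta$, it also contains a law whose $\beta^*$ has second block $r\theta$ and whose one-observation $\chi^2$-divergence from the null is at most $c_0\delta^2$. Then its minimax risk is at least $c_1r^2$.*

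### 4.4 Proof of Theorem 2

We first record that, for each fixed $r$,
$$c\delta\le\omega_r(\delta)\le C. \tag{4.5}$$
For the upper bound, take $g\equiv\psi(0,y)$. For the lower bound, choose $t$ with $\psi(t,y_+)\ne\psi(0,y_+)$. For every $g$, the absolute difference of these two values is at most $C\|\psi(\cdot,y_+)-g\|_{\mathbb R,r}+C\|g-g(0)\|_{\mathbb C,r}$.

Consequently, any $g$ whose objective in (3.3) is at most $2\omega_r(\delta)$ has $|g(0)|\le C$, and it satisfies
$$\|\psi(\cdot,y)-g\|_{\mathbb R,r}\le2\omega_r(\delta),\qquad\|g\|_{\mathbb C,r}\le C\omega_r(\delta)/\delta. \tag{4.6}$$

**Upper bound.** By the Arzelà–Ascoli theorem, the functions $\psi(\cdot,y)$ form a totally bounded set in $\|\cdot\|_{\mathbb R,b_2}$. We can therefore choose $g(\cdot,y)$ measurably, from a finite list, so that (4.6) holds with $r=b_2$ for every $y$.

Take $G=\nabla\mathcal L$. The first condition in (4.1) holds by assumption. The second follows from $\nabla\mathcal L(\beta^*)=0$, the Lipschitz property and (2.2). For a unit vector $v$, Hölder's inequality and (2.2) give
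$$\big|\mathbb E\big[(\psi-g)(\langle\beta,x\rangle,y)\langle v,x\rangle\big]\big|\le2\omega_{b_2}(\delta)\,\mathbb E\big[e^{\langle\beta,x\rangle^2/(2b_2^2)}|\langle v,x\rangle|\big]\le C\omega_{b_2}(\delta),$$
because $b_2>b$. Proposition 1 and (4.5) now prove part (a).

**A dual certificate.** Write $\omega=\omega_{b_1}(\delta)$. Let $\mathcal X$ be the space of continuous real functions that are $o(e^{t^2/(2b_1^2)})$ at infinity, with norm $\|\cdot\|_{\mathbb R,b_1}$. It contains every $\psi(\cdot,y)$ and every real entire $g$ with $\|g\|_{\mathbb C,b_1}<\infty$.

As a function of $\psi(\cdot,y)$, the infimum in (3.3) is a seminorm on $\mathcal X$. It is dominated by the norm and vanishes on constants. Choose $y_0$ at which it is at least $\omega/2$. The Hahn–Banach and Riesz theorems give a signed measure $h$ with $\int dh=0$ and
$$\int e^{t^2/(2b_1^2)}d|h|\le1,\qquad\Big|\int g\,dh\Big|\le2\delta\|g\|_{\mathbb C,b_1},\qquad\frac\omega2\le\int\psi(\cdot,y_0)\,dh\le\omega, \tag{4.7}$$
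where the middle bound holds for all such $g$.

**The hypotheses.** Fix $t_0>0$ so small that $e^{t_0^2/(2b_0^2)}<K$ and $\psi(t_0,y_-)<0<\psi(t_0,y_+)$. For a small constant $\tau>0$, let the law $P_0$ of $(T,y)$ be the sum of three parts:

* the measure $\tau\{|h|+N(0,b_1^2)\}$ for $T$, with $y=y_0$;
* the measure $\tau N(0,b_1^2)$ for $T$, with $y=y_+$;
* two atoms at $(t_0,y_\pm)$, carrying the remaining mass.

The first two parts contribute $O(\tau)$ to $\mathbb E[T\psi(T,y)]$, uniformly in $h$ and $y_0$. The atoms contribute with opposite signs. For small $\tau$, we can therefore divide the mass between the atoms so that $\mathbb E[T\psi(T,y)]=0$.

Let $V\sim N(0,I_{p-d})$ and define $x$ by (4.4). Under the null, $(T,y)\sim P_0$ independently of $V$. Under hypothesis $\theta\in\Theta$, the conditional law of $(T,y)$ given $V$ is $P_0$ plus the signed measure
$$\epsilon\tau\operatorname{sign}\langle\theta,V\rangle\;h,\qquad\text{placed at }y=y_0 .$$
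Here $\epsilon\in(0,1)$ is a small constant.

By (4.7) and the inequality $uv\le(u^2+v^2)/2$,
$$\mathbb E[e^{uT/b_0}\mid V]\le\big(e^{t_0^2/(2b_0^2)}+4\tau\big)e^{u^2/2}.$$
Thus (2.1) holds for small $\tau$, which we now fix.

Every hypothesis has a mixture component of weight $\tau$ in which $y=y_+$ and $x$ is centered Gaussian, with covariance between $(b_1/b_0)^2I$ and $I$. In this component, $|\langle\beta,x\rangle|$ lies below any fixed positive level with probability bounded away from zero, uniformly over $\mathbb B$. Moreover, $\langle v,x\rangle$ has bounded density for unit $v$. Since $\ell(\cdot,y_+)$ is strongly convex near $0$, the risk $\mathcal L$ is $\lambda_0$-strongly convex on $\mathbb B$, for a constant $\lambda_0>0$ that does not depend on $\epsilon$.

**Separation.** Put $\beta_0=(b_0\mathbf e,0)$, which is the minimizer under the null. Under hypothesis $\theta$,
$$\nabla\mathcal L(\beta_0)=(0,a\theta),\qquad a:=\epsilon\tau\sqrt{2/\pi}\int\psi(\cdot,y_0)\,dh .$$
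Consider the plane spanned by $(\mathbf e,0)$ and $(0,\theta)$. The part of $x$ orthogonal to it is centered and independent of everything else, so $\nabla\mathcal L$ maps the plane into itself. Let $\beta_\theta=(b'\mathbf e,r\theta)$ minimize $\mathcal L$ over the intersection of the plane with $\mathbb B$. By rotation invariance of $V$, the pair $(b',r)$ does not depend on $\theta$.

Strong convexity gives
$$\lambda_0\|\beta_\theta-\beta_0\|_2^2\le\langle\nabla\mathcal L(\beta_0),\beta_0-\beta_\theta\rangle=-ar .$$
In particular, $\|\beta_\theta-\beta_0\|_2\le a/\lambda_0<b-b_0$ for small $\epsilon$. Hence $\beta_\theta$ is interior and $\nabla\mathcal L(\beta_\theta)=0$. Since $\beta_\theta$ is $k$-sparse, the law belongs to $\mathcal P(\ell)$.

The gradient is Lipschitz, so $a\le C\|\beta_\theta-\beta_0\|_2$. The last display then gives $|r|\ge ca\ge c'\epsilon\omega$.

**Information.** Write the likelihood ratio of $(T,V,y)$ against the null as $1+F$, so that $|F|\le\epsilon$. Let $\phi_v$ denote the $N(0,v)$ density. Under the null, the density of $U$ on the event $y=y_0$ is at least $\tau\phi_{b_1^2(1+\nu^2)}$. Therefore
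$$\|\mathbb E[F\mid U,V,y]\|_{L^2}^2\le\epsilon^2\tau\int\frac{(h*\phi_{b_1^2\nu^2})^2}{\phi_{b_1^2(1+\nu^2)}}=\epsilon^2\tau\sup_\chi\Big(\int\bar\chi\,dh\Big)^2\le C\epsilon^2\delta^2 .$$
The supremum is over real $\chi$ as in Lemma 3 with $\iota=1$, and the last step uses that lemma and (4.7).

For large $C_0$, we have $e^{-cd}\le1/n\le\delta^2$. By Lemma 2, the one-observation $\chi^2$-divergence is at most $C\epsilon^2\delta^2$. Taking $\epsilon$ small and applying (F) proves part (b). $\square$

### 4.5 Proof of Theorem 3

For global convergence, the weight must be nonnegative. This can be arranged at no cost in growth.

**Lemma 4.** *Let $\kappa>\kappa(f)$ and let $I$ be a compact interval. There are real entire functions $A,B$ such that $Af=B$ and $A\ge0$ on $\mathbb R$, $A>0$ on $I$, and $|A(\zeta)|+|B(\zeta)|\le Ce^{\kappa|\zeta|^2}$.*

*Proof.* Start from a pair $(A_0,B_0)$ with exponent $\kappa_0<\kappa$. Passing to the entire extensions of the real or imaginary parts on $\mathbb R$, we may assume both are real. Since $f$ is continuous, every real zero of $A_0$ is a zero of $B_0$ of at least the same order.

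Let $E=\{t\in\mathbb R:A_0(t)<0\}$ and define, off the real axis,
$$H(\zeta)=\exp\int_E\Big(\frac1{t-\zeta}-\frac t{1+t^2}\Big)dt .$$
A bounded interval $(t_1,t_2)\subset E$ contributes a positive multiple of $(t_2-\zeta)/(t_1-\zeta)$. The set $E$ is locally a finite union of intervals. Hence $H$ extends meromorphically, has only simple poles at real zeros of $A_0$, and has the sign of $A_0$ on $\mathbb R$ away from those zeros. It follows that $HA_0$ and $HB_0$ are real entire and $HA_0\ge0$ on $\mathbb R$.

On the upper half-plane, $0\le\arg H\le\pi$. The Nevanlinna representation of such functions, together with reflection, gives $|H(\zeta)|\le C(1+|\zeta|^2)/|\operatorname{Im}\zeta|$. Now average the subharmonic functions $\log|HA_0|$ and $\log|HB_0|$ over unit discs. The averages of $\log(1/|\operatorname{Im}\zeta|)$ are uniformly bounded above, so both products are $O(e^{\kappa|\zeta|^2})$.

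Finally, divide both products by the monic polynomial formed from the zeros of $HA_0$ in $I$. These zeros have even order, so nonnegativity is preserved. $\square$

**Upper bound.** Write $t=\langle\beta,x\rangle$ and $t^*=\langle\beta^*,x\rangle$. By (2.2) and the Cauchy–Schwarz inequality, there is an interval $I$, depending only on $(K,b,\lambda)$, such that
$$\mathbb E\big[(t-t^*)^2\mathbf 1\{t,t^*\in I\}\big]\ge\tfrac\lambda2\|\beta-\beta^*\|_2^2\qquad\text{for all }\beta\in\mathbb B .$$
Choose $b_2>b$ with $\kappa(f)<\kappa_\nu/b_2^2$. Apply Lemma 4 with $\kappa=\kappa_\nu/b_2^2$, and multiply $A$ and $B$ by $e^{-c_\nu\zeta^2/b_2^2}$. By (2.3), both then have finite $\|\cdot\|_{\mathbb C,b_2}$ norm.

Take $g(\zeta,y)=B(\zeta)-yA(\zeta)$ and
$$G(\beta)=\mathbb E[g(t,y)x]=\mathbb E\big[A(t)\{f(t)-f(t^*)\}x\big].$$
Since $A\ge0$ and $f$ is increasing, the first condition in (4.1) holds with $\alpha_1=\frac\lambda2\min_IA\cdot\min_If'$. By (2.2), $\mathbb EA(t)^2\le C$. Also, $|f(t)-f(t^*)|\le Le^{L(|t|+|t^*|)}|t-t^*|$, so Hölder's inequality gives the second condition. Proposition 1, with $\varepsilon=0$, $a=M\beta^*$ and $\Lambda\le C$, proves part (a).

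**The null law.** We use (4.4), with $V\sim N(0,I_{p-d})$ independent of $(T,y)$. Put $\pi_j(T)=\mathbb P(y=j\mid T)$ for $j=0,1$.

* In the general case, let $T\sim N(0,b_0^2)$, and let $y$ take the values $0$, $1$ and $3f(T)-1$ with equal probabilities. Then $\pi_j=1/3$ almost surely.
* In the binary case, condition $T\sim N(0,b_0^2)$ on $|T|\le R$, and let $y\sim\mathrm{Bernoulli}(f(T))$. We take $R$ so large that (2.1) and the covariance condition hold with strictly better constants.

In both cases $\mathbb E[y\mid T]=f(T)$, and the $\pi_j$ are bounded below.

**Perturbations.** Let $h$ now denote a continuous, compactly supported function with $\mathbb Eh(T)=0$. For $s\in\mathbb R$, put
$$D_1=f(T+s)\{1+sh(T)\}-f(T),\qquad D_0=sh(T)-D_1 .$$
Fix a small $s_0\in(0,1]$. If $|s|\le s_0$ and $|D_j|\le\pi_j$ for both $j$, define $Y_s=1+\sum_jD_j\mathbf 1\{y=j\}/\pi_j$. Otherwise, set $Y_s=0$. In the first case,
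$$\mathbb E[Y_s\mid T]=1+sh(T),\qquad\mathbb E[yY_s\mid T]=f(T+s)\{1+sh(T)\}. \tag{4.8}$$
The corresponding score is
$$F_h=(f'+fh)(T)\frac{\mathbf 1\{y=1\}}{\pi_1}+(h-f'-fh)(T)\frac{\mathbf 1\{y=0\}}{\pi_0}.$$

For $|s|\le s_0$ we have $|D_j|\le C|s|e^{C|T|}$, so the truncation occurs with probability $O(s^4)$. Dominated convergence shows that $\|Y_s-1-sF_h\|_{L^2}^2$ is $o(s^2)$ as $s\to0$. It is also $O(s^2)$ for all $s$.

For $\theta\in\Theta$, take the law whose likelihood ratio is proportional to $Y_{r\langle\theta,V\rangle}$. Since $\langle\theta,V\rangle$ is standard normal, this ratio equals
$$1+r\langle\theta,V\rangle F_h+o(r)\quad\text{in }L^2\text{ as }r\to0, \tag{4.9}$$
uniformly in $\theta$ and in the dimension.

We check that this law belongs to $\mathcal Q(f)$ for small $s_0$ and $r$. By (4.8), its regression vector is $(b_0\mathbf e,r\theta)$. The density of $x$ relative to the null is at most $1+s_0\|h\|_\infty+o(1)$, so (2.1) holds. By (4.9) and the Cauchy–Schwarz inequality, $\mathbb Exx^T$ changes by $o(1)$ in operator norm. Finally, $\mathbb E[y^2\mid x]\le C(1+f(T)^2)$ with a universal $C$, and $|T-\langle\beta^*,x\rangle|\le1$. This gives the moment condition for large $M$.

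**Reduction to one dimension.** Suppose that $\|\mathbb E[F_h\mid U,y]\|_{L^2}\le\epsilon$. Since $d\to\infty$, Lemma 2 and (4.9) eventually bound the one-observation $\chi^2$-divergence by $4\epsilon^2r^2$. Taking $r=\sqrt{c_0}\,\delta/(2\epsilon)\to0$ in (F) gives
$$\liminf\ \mathfrak M/\delta^2\ge c_0c_1/(4\epsilon^2).$$
The choice $h=0$ proves the first assertion of (b). It remains to show that $\epsilon$ can be made arbitrarily small above the threshold.

**Positive information forces an entire quotient.** Suppose the closure of the affine set $\{\mathbb E[F_h\mid U,y]\}_h$ has a nonzero element $\chi(U,y)$ of minimal norm. Then $\mathbb E[\chi F_h]=\|\chi\|_{L^2}^2>0$ for all $h$. With $\Psi_j(t)=\mathbb E\chi(t+b_1\nu Z,j)$, this reads
$$\mathbb E\big[\{f'(\Psi_1-\Psi_0)\}(T)\big]+\mathbb E\big[\{h(f\Psi_1+(1-f)\Psi_0)\}(T)\big]=\|\chi\|_{L^2}^2 .$$
Taking $h=0$ shows that $A:=\Psi_1-\Psi_0\not\equiv0$. The second term must then vanish for every $h$. Thus $f\Psi_1+(1-f)\Psi_0$ equals a constant $c_*$ on the support of $T$. In other words, $Af=B$ there, where $B:=c_*-\Psi_0$.

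In the general case, the density of $U$ on the event $y=j$ dominates a positive multiple of $\phi_{b_1^2(1+\nu^2)}$. By Lemma 3, $A$ and $B$ are entire with finite $\|\cdot\|_{\mathbb C,b_1}$ norm. Multiplying them by $e^{c_\nu\zeta^2/b_1^2}$ gives $b_1^2\kappa(f)\le\kappa_\nu$. This is a contradiction when $b_1$ is close to $b$.

In the binary case, Jensen's inequality shows that the same density dominates a positive multiple of $\phi_{b_1^2\nu^2}$. Lemma 3, with $\iota=0$, then gives a pair $(A_R,B_R)$ with exponent $1/(2b_1^2\nu^2)$ and $A_Rf=B_R$ on $[-R,R]$.

Suppose this happens for all large $R$. The meromorphic functions $B_R/A_R$ then coincide, so any one of these pairs satisfies $A_Rf=B_R$ on all of $\mathbb R$. Hence $b_1^2\kappa(f)\le1/(2\nu^2)$, again a contradiction for $b_1$ close to $b$. Some large $R$ therefore permits arbitrarily small $\epsilon$. $\square$

### 4.6 Proofs of the corollaries

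**Upper bounds in Corollary 1(a) and (b).** Let $K_0$ have a smooth, even Fourier transform that is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. For $\Omega\ge1$, let $g$ be the convolution of $\psi(\cdot,y)$ with $\Omega K_0(\Omega\,\cdot)$.

The Paley–Wiener bound gives $|g(\zeta)|\le C(1+|\zeta|)e^{\Omega|\operatorname{Im}\zeta|}$, so $\|g\|_{\mathbb C,b_2}\le Ce^{C\Omega^2}$. By the Lipschitz property, the uniform error on $\mathbb R$ is at most $C/\Omega$. For the logistic loss, $\psi'$ has Fourier transform $\pi\xi/\sinh(\pi\xi)$, so the error is at most $Ce^{-\pi\Omega/2}$. Take $\Omega=c\sqrt{\log N}$ and apply Theorem 2(a).

**Lower bounds in Corollary 1(a) and (b).** Let $g$ satisfy (4.6) with $r=b_1$, and write $\omega=\omega_{b_1}(\delta)$. For fixed $t_1$, put
$$e_\xi(t)=\exp\{i\xi(t-t_1)-(t-t_1)^2/b_1^2\}.$$
Moving the contour to a height equal to a small multiple of $\xi$ gives $|\int g\,e_\xi|\le C(\omega/\delta)e^{-c\xi^2}$. Choose $\Omega=C\sqrt{\log N}$ so large that this is at most $\omega/\Omega$ for $|\xi|\ge\Omega$.

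For the logistic loss, take $\psi(t)=1/(1+e^{-t})$ and $t_1=0$. By (4.6), $|\int\psi e_\Omega|\le C\omega$. Moving the contour to height $2\pi$ crosses only the simple pole at $i\pi$, and gives $|\int\psi e_\Omega|\ge ce^{-\pi\Omega}$. Hence $\omega\ge ce^{-\pi\Omega}$.

Next, suppose that $\psi'$ jumps by $\Delta\ne0$ at $t_1$. Let $K_1(u)=\int q(\xi)e^{i\xi u}d\xi$, where $q\ge0$ is smooth, nonzero and supported in $[1,2]$. Put
$$\chi(t)=\Omega K_1(\Omega(t-t_1))e^{-(t-t_1)^2/b_1^2}=\Omega\int q(\xi)e_{\Omega\xi}(t)\,d\xi .$$
The first expression gives $|\int(\psi-g)\chi|\le C\omega$, and the second gives $|\int g\chi|\le C\omega$. Since $\int K_1=\int uK_1=0$, dominated convergence yields
$$\Omega\int\psi\chi\ \longrightarrow\ \Delta\int_0^\infty uK_1(u)\,du=-\Delta\int q(\xi)\xi^{-2}d\xi\ne0 .$$
Hence $\omega\ge c/\Omega$. In both cases, Theorem 2(b) gives the stated bound.

**Corollary 1(c).** For the first claim, take $g=\psi$ and use (4.5). For the converse, Theorem 2(b) gives $\omega_{b_1}(\delta)=O(\delta)$. The approximants in (4.6) are then uniformly bounded in $\|\cdot\|_{\mathbb C,b_1}$ and converge to $\psi(\cdot,y)$ on $\mathbb R$. Montel's theorem gives the entire extension and its bound.

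**Corollary 2.** When $\sigma_w=0$, we have $\kappa_\nu=(1-\rho)/\{2\rho(2-\rho)\}$, which decreases from $\infty$ to $0$. It remains to classify the links.

The pairs $(A,B)=(1,\zeta)$, $(1,e^\zeta)$ and $(1+e^\zeta,e^\zeta)$ show that $\kappa(f)=0$ in part (a).

For an entire link, put $\sigma(f)=\limsup_{r\to\infty}r^{-2}\log\max_{|\zeta|=r}|f(\zeta)|$. Taking $A=1$ gives $\kappa(f)\le\sigma(f)$. Conversely, a pair with exponent $\kappa$ bounds the Nevanlinna characteristic by $T(r,f)\le2\kappa r^2+O(1)$. Since $\log\max_{|\zeta|=r}|f|\le3T(2r,f)$, we obtain $\sigma(f)\le24\kappa(f)$. The probit link has $\sigma(f)=1/2$, and the link $1-\exp(-e^t)$ has $\sigma(f)=\infty$.

The derivatives of $\frac12+\frac1\pi\arctan t$ and $\log(1+e^t)$ have simple poles. These links therefore have no meromorphic extension, and $\kappa(f)=\infty$. $\square$

## 5 Discussion

For sparse regression with an unknown sub-Gaussian design, missing entries and Gaussian noise act through the single variance $\nu^2$. For regular losses, the minimax risk reduces to the scalar problem (3.3). For correctly specified models, the complete-data rate is decided by comparing $b^2\kappa(f)$ with $\kappa_\nu$. One algorithm, linear in the size of the data, gives all the upper bounds.

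Several cases are not settled here. Theorem 3 leaves open the boundary $b^2\kappa(f)=\kappa_\nu$ and the exact rate beyond it. For binary responses, its necessary and sufficient conditions differ by a factor of less than two. Theorem 2(b) does not cover $k\ll\log n$, and we have not tracked the constants as $\rho\to1$ or $b\to\infty$. It would also be of interest to treat nonsmooth losses, non-Gaussian additive noise, dependent samples, and missingness that depends on the observed data.
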